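\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\mathrm{d}}

\title{Integral stochastic orders in multivariate extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corradini and Strokorb proved that the orthant orders and the order of positive quadrant dependence (PQD) hold between simple max-stable distributions exactly when they hold between their exponent measures. We prove this equivalence for every integral order that is preserved by increasing transformations of the components, including the supermodular order, and we characterise each such order through generators. We then determine how far the principle extends. For max-infinitely divisible distributions, an integral order passes from exponent measures to distributions if and only if it is preserved by maxima with constant vectors. Among orders preserved by increasing transformations, it passes in both directions if and only if it is a pointwise comparison of marginal distribution functions. An exact criterion is also given for the simple max-stable class. Within that class, the supermodular order lies strictly between the convex order of angular measures and the PQD order in every dimension $d\geq3$.
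\end{abstract}

{\small
\noindent\textit{Keywords}: Choquet model; Dirichlet model; exponent measure; integral order; max-infinite divisibility; max-stable distribution; supermodular order
\smallskip\\
\noindent\textbf{2020 MSC} 60G70; 60E15
}

\section{Introduction}

Most multivariate stochastic orders in use compare the expectations of a class of test functions, see \citet{mu97} and the monographs of \citet{ms02} and \citet{ss07}. For max-stable distributions such expectations are rarely available in closed form. The exponent measure is much more accessible, so it is desirable to decide order relations at that level.

\citet{cs} achieved this for lower orthants, upper orthants and the PQD order. Their Theorem~4.1 and Corollary~4.2 state that each of these orders holds for two simple max-stable distributions if and only if it holds for their exponent measures. The proof for upper orthants rests on inclusion--exclusion and on the action of Bernstein functions on completely alternating set functions. They treat the supermodular order only for the H\"usler--Rei{\ss} family, by Gaussian approximation. This order matters in applications because it controls convex functions of sums. For instance, \citet{mr12} use it as a sufficient condition for comparing extreme portfolio losses.

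For sums in place of maxima, a broad theory exists. \citet{bbm08} characterise the supermodular and concordance orders of L\'evy processes through L\'evy measures, and further comparisons are due to \citet{br07} and \citet{cr16}. Two tools from that literature are the interpolation formula of \citet{hps98} and the principle that monotone Markov semigroups can be compared through their infinitesimal generators \citep{ru08}. Our passage from exponent measures to distributions adapts this known method to maxima. We combine it with converse arguments to answer the following questions.
\begin{itemize}
\itemsep0mm
\item \textit{Does the equivalence for max-stable distributions hold for all integral orders that are invariant under increasing marginal transformations, and what does it say about generators?} (Theorem~\ref{thm:main})
\item \textit{Exactly which integral orders pass from exponent measures to distributions?} (Theorem~\ref{thm:maxid} for max-infinitely divisible and Theorem~\ref{thm:criterion} for simple max-stable distributions)
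\item \textit{For which invariant orders does the equivalence survive without max-stability?} (Theorem~\ref{thm:rigid})
\item \textit{Is the supermodular order different from the PQD order within the max-stable class?} (Theorem~\ref{thm:hierarchy})
\item \textit{Do the PQD relations for the Choquet and Dirichlet models hold in the supermodular sense?} (Corollaries~\ref{cor:choquet} and~\ref{cor:dirichlet})
\end{itemize}
We make no claims about orders that are not generated by test functions.

Section~\ref{sec:extremes} fixes the notation from multivariate extremes and Section~\ref{sec:orders} introduces the orders. The results are stated in Section~\ref{sec:results} and proved in Appendix~\ref{app:proofs}. Appendix~\ref{app:aux} contains three auxiliary lemmas.

\section{Prerequisites from multivariate extremes}\label{sec:extremes}

We work on $E=[0,\infty)^d$ with the maximum norm $\|\cdot\|$ and put $B_\eps=[0,\eps]^d$. The symbols $\vee$, $\wedge$ and $\leq$ act componentwise, and a scalar in such an expression stands for a constant vector. We write $\mu(f)=\int f\,\dd\mu$ and identify a distribution with its distribution function. \emph{Homogeneous} means positively homogeneous of degree one.

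\subsection{Max-infinitely divisible and max-stable random vectors}

An \emph{exponent measure} is a Borel measure $\Lambda$ on $E\setminus\{0\}$ that is finite outside every $B_\eps$, $\eps>0$. Let $X$ be the componentwise maximum of the origin and the points of a Poisson process with intensity $\Lambda$. Then $X$ has the distribution function
\[
G(x)=\exp\big(-\Lambda(E\setminus[0,x])\big),
\]
and $G^t$ corresponds to $t\Lambda$. We call $G$ \emph{max-infinitely divisible} (max-id). Up to marginal transformations, all max-id distributions are of this form \citep{bare77,re87}.

By a \emph{max-stable} distribution we mean one with
\begin{equation}\label{eq:gen}
\Lambda(f)=\EE\int_0^\infty f(rZ)\,r^{-2}\,\dd r,\qquad f\geq0,\ f(0)=0,
\end{equation}
for a random vector $Z\in E$ with $0<\EE Z_i<\infty$, called a \emph{generator}. Then $G(x)=\exp(-\EE\max_iZ_i/x_i)$, and $G^t$ is the law of $tX$. The distribution is \emph{simple} if $\EE Z_i=1$ for all $i$. Every max-stable law with non-degenerate margins becomes simple after increasing marginal transformations.

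Generators are not unique. However, $\Lambda$ has polar form $r^{-2}\dd r\,H(\dd\omega)$ with respect to any norm, where $H$ is the finite \emph{angular measure} on the unit sphere, and $\EE h(Z)=H(h)$ for every continuous homogeneous $h$. Throughout, $\wt X,\wt\Lambda,\wt Z$ belong to a second distribution $\wt G$.

\subsection{Parametric models}

Let $e_A$ be the indicator vector of a non-empty set $A\subset\{1,\dots,d\}$. The \emph{extremal coefficients} of a simple max-stable $G$ are the numbers $\EE\max_{i\in A}Z_i$. The \emph{Choquet} or \emph{Tawn--Molchanov} model $G^*$ with the same extremal coefficients \citep{stsc15} has a generator $Z^*$ that satisfies
\begin{equation}\label{eq:tau}
\EE h(Z^*)=\sum_{A\neq\emptyset}\tau(A)h(e_A),\qquad
\tau(A)=\EE\int_0^\infty\one\big\{\{i:Z_i>t\}=A\big\}\,\dd t,
\end{equation}
for continuous homogeneous $h$, see \citet[Section~2.2.3]{cs}.

The \emph{Dirichlet} model $\mathrm{MaxDir}(\alpha)$, $\alpha\in(0,\infty)^d$, of \citet{ct91} has the generator $(\Gamma_i/\alpha_i)_{i\leq d}$, where the $\Gamma_i$ are independent Gamma variables with shape $\alpha_i$ and unit scale \citep[Theorem/Definition~2.3]{cs}.

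\section{Prerequisites from stochastic orderings}\label{sec:orders}

Fix $p\geq0$, put $w(x)=(1\vee\|x\|)^p$, and let $C_p$ consist of the continuous $f:E\to\RR$ for which $f/w$ is bounded. All probability measures are assumed to integrate $w$, and all exponent measures to integrate $w$ outside $B_1$. The corresponding max-id laws then integrate $w$ as well. The main case is $p=0$, where these assumptions are void.

\begin{definition}[Integral orders]
A class $\cF\subset C_p$ \emph{generates} the \emph{integral order} $\preceq$ given by $\mu\preceq\nu$ if and only if $\mu(f)\leq\nu(f)$ for all $f\in\cF$. We write $\cF^*$ for the set of all $f\in C_p$ such that $\mu\preceq\nu$ implies $\mu(f)\leq\nu(f)$. The order is called
\begin{itemize}
\itemsep0mm
\item \emph{max-closed} if $X\preceq Y$ implies $X\vee y\preceq Y\vee y$ for all $y\in E$;
\item \emph{scale-invariant} if $X\preceq Y$ implies $rX\preceq rY$ for all $r>0$;
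\item \emph{ordinal} if $p=0$ and $X\preceq Y$ implies $\varphi(X)\preceq\varphi(Y)$ for all \emph{admissible} maps, that is, all $\varphi(x)=(\varphi_1(x_1),\dots,\varphi_d(x_d))$ with continuous non-decreasing $\varphi_i:[0,\infty)\to[0,\infty)$.
\end{itemize}
\end{definition}

The set $\cF^*$ is a convex cone, contains the constants and generates $\preceq$. Each of the three properties says that $\cF^*$ is closed under composition with the respective maps. Ordinal orders are max-closed and scale-invariant. They are closed under weak convergence, and hence also preserved by pointwise limits of admissible maps. For a signed measure $\rho$ of total mass zero we write $\rho\succeq0$ if $\rho(f)\geq0$ for all $f\in\cF$. By the Jordan decomposition, this inequality extends to $\cF^*$.

\begin{example}\label{ex:orders}
The following orders are ordinal, because the listed generating classes of bounded continuous functions are closed under composition with admissible maps.
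\begin{itemize}
\itemsep0mm
\item The usual stochastic order $\leq_{\rm st}$: non-decreasing functions.
\item The upper orthant order $\leq_{\rm uo}$: products $\prod_ig_i(x_i)$ with $g_i\geq0$ non-decreasing.
\item The lower orthant order $\leq_{\rm lo}$: functions $-\prod_ig_i(x_i)$ with $g_i\geq0$ non-increasing.
\item The order $\leq_{\rm PQD}$, which means $\leq_{\rm uo}$ together with $\geq_{\rm lo}$: products of either kind, with a plus sign.
\item The supermodular order $\leq_{\rm sm}$: functions with $f(x\vee y)+f(x\wedge y)\geq f(x)+f(y)$. That the bounded continuous ones suffice was shown by \citet{msc00}.
\end{itemize}
With $p=1$, the increasing convex order is max-closed and scale-invariant. The convex order is not max-closed, since $\delta_1\leq_{\rm cx}(\delta_0+\delta_2)/2$ and taking the maximum with $1$ makes the means differ.
\end{example}

\begin{definition}[Integral orders for exponent measures]\label{def:Lambda}
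We write $\Lambda\preceq\wt\Lambda$ if $\Lambda(f)\leq\wt\Lambda(f)$ for all $f\in\cF^*$ that vanish on some $B_\eps$.
\end{definition}

\begin{remark}
For $\leq_{\rm uo}$, $\leq_{\rm lo}$ and $\leq_{\rm PQD}$ this agrees with Definition~3.2 of \citet{cs}. Their test sets are the upper orthants and the complements of lower orthants that are bounded away from the origin. By Theorem~\ref{thm:maxid}\,b) below, it suffices to test on $f-f(0)$, where $f$ is one of the signed products of Example~\ref{ex:orders} and is constant near the origin. Such a function is a mixture of indicators of their test sets, or of monotone limits of them, with the appropriate sign. Conversely, each of their indicators is, up to this sign, a monotone limit of such functions.
\end{remark}

\section{Main results}\label{sec:results}

\subsection{Fundamental results}

For an ordinal order, let $\cH$ be the set of continuous homogeneous functions $h$ on $E$ with $h(\cdot\wedge m)\in\cF^*$ for all $m>0$.

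\begin{theorem}[Ordinal orders among max-stable distributions]\label{thm:main}
Let $\preceq$ be an ordinal order and let $G,\wt G$ be max-stable. The following are equivalent.
\begin{enumerate}[(i)]
\itemsep0mm
\item $G\preceq\wt G$.
\item $\Lambda\preceq\wt\Lambda$.
\item $\EE h(Z)\leq\EE h(\wt Z)$ for all $h\in\cH$.
\item There are generators $Z^{(n)}\preceq\wt Z^{(n)}$ whose max-stable distributions converge weakly to $G$ and $\wt G$, respectively.
\end{enumerate}
The generators in (iv) can be chosen bounded, with the same means as $Z$ and $\wt Z$.
\end{theorem}

\citet{cs} observe that the usual generators of ordered distributions need not be ordered. Condition (iv) shows that ordered generators nevertheless account for all order relations, up to limits. The limit is needed in every dimension $d\geq2$, see Example~\ref{ex:nogen}.

The next two theorems describe what remains true without max-stability.

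\begin{theorem}[Max-id distributions]\label{thm:maxid}
Let $\preceq$ be an integral order.
\begin{enumerate}[a)]
\item The implication $\Lambda\preceq\wt\Lambda\Rightarrow G\preceq\wt G$ holds for all max-id $G,\wt G$ if and only if $\preceq$ is max-closed.
\item Let $\preceq$ be max-closed, and let $\cF$ be any generating class that is closed under $f\mapsto f(\cdot\vee y)$, $y\in E$, for instance $\cF^*$. For max-id $G,\wt G$ the following are equivalent.
\begin{enumerate}[(i)]
\itemsep0mm
\item $\Lambda\preceq\wt\Lambda$.
\item $\Lambda(f-f(0))\leq\wt\Lambda(f-f(0))$ for all $f\in\cF$ that are constant on some $B_\eps$.
\item $G^t\preceq\wt G^t$ for all $t>0$.
\item $G^t\preceq\wt G^t$ along some sequence $t\downarrow0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Part b) also covers orders that are not ordinal. Suppose that $G,\wt G$ are the laws of $X^{1/\alpha},\wt X^{1/\alpha}$ for max-stable $X,\wt X$ and some $\alpha>p$. Then $G^t$ and $\wt G^t$ are rescalings of $G$ and $\wt G$ by the same factor. So $G\preceq\wt G$ is equivalent to $\Lambda\preceq\wt\Lambda$ for every max-closed, scale-invariant order. The increasing convex order with $\alpha>1$ is an example.

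Write $F_{X_I}$ for the distribution function of the subvector $X_I$.

\begin{theorem}[Equivalence for all max-id distributions]\label{thm:rigid}
For an ordinal order $\preceq$ the following are equivalent.
\begin{enumerate}[(i)]
\itemsep0mm
\item $G\preceq\wt G\iff\Lambda\preceq\wt\Lambda$ for all max-id $G,\wt G$.
\item There are families $\mathcal A,\mathcal B$ of non-empty subsets of $\{1,\dots,d\}$ such that
\[
X\preceq Y\iff F_{X_I}\geq F_{Y_I}\ \text{ for all }I\in\mathcal A\ \text{ and }\ F_{X_I}\leq F_{Y_I}\ \text{ for all }I\in\mathcal B.
\]
\end{enumerate}
In particular, (i) fails for $\leq_{\rm st}$ and $\leq_{\rm uo}$ when $d\geq2$, and for $\leq_{\rm PQD}$ and $\leq_{\rm sm}$ when $d\geq3$.
\end{theorem}

Thus the equivalence extends to all max-id laws only when it follows by taking logarithms of distribution functions, as it does for lower orthants.

Finally, we return to simple max-stable distributions and allow any integral order with $p=0$. For $f\in C_0$ and a simple max-stable vector $Y$ put
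\[
f^Y(z)=\EE\big[f(Y\vee z)-f(Y)\big].
\]
Since $|f^Y(z)|\leq2\|f\|_\infty\sum_ie^{-1/z_i}$, this function is integrable for the exponent measure of every simple max-stable law.

\begin{theorem}[Exact criterion for the simple max-stable class]\label{thm:criterion}
Let $\preceq$ be generated by $\cF\subset C_0$. The following are equivalent, where $G,\wt G$ and $Y$ range over the simple max-stable class.
\begin{enumerate}[(i)]
\itemsep0mm
\item $\Lambda\preceq\wt\Lambda$ implies $G\preceq\wt G$.
\item $\Lambda\preceq\wt\Lambda$ implies $\Lambda(f^Y)\leq\wt\Lambda(f^Y)$ for all $f\in\cF$ and all $Y$.
\end{enumerate}
If $\preceq$ is scale-invariant, then $G\preceq\wt G$ always implies $\Lambda\preceq\wt\Lambda$, so that (ii) is necessary and sufficient for the equivalence.
\end{theorem}

\begin{example}[The equivalence does not hold for all scale-invariant orders]
Let $d\geq2$, $s(x)=x_1+\dots+x_d$, and let $X\preceq Y$ mean $s(X)\leq_{\rm st}s(Y)$. Testing on point masses shows that $\cF^*$ consists of non-decreasing functions of $s$. By \eqref{eq:gen}, $\Lambda(s>u)=d/u$ for every simple max-stable law. Hence $\Lambda\preceq\wt\Lambda$ holds for all such pairs. Now let $X$ have independent and $\wt X$ identical components. The inequality between arithmetic and harmonic means gives $\EE[1/s(X)]<1/d=\EE[1/s(\wt X)]$. Therefore $X\not\preceq\wt X$.
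\end{example}

\subsection{The supermodular order}

Testing on one-point and two-point distributions shows that $\cF^*$ is precisely the class listed in Example~\ref{ex:orders} for $\leq_{\rm st}$ and for $\leq_{\rm sm}$. Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}\label{cor:sm}
For max-stable $G,\wt G$ we have $G\leq_{\rm sm}\wt G$ if and only if $\EE h(Z)\leq\EE h(\wt Z)$ for all continuous homogeneous supermodular $h$. The same holds for $\leq_{\rm st}$ with non-decreasing in place of supermodular functions.
\end{corollary}

For general distributions, $\leq_{\rm sm}$ is strictly stronger than $\leq_{\rm PQD}$ when $d\geq3$ \citep{msc00,mest12}. This does not settle the matter for max-stable laws, where only homogeneous test functions count.

\begin{theorem}[Three dependence orders]\label{thm:hierarchy}
For simple max-stable $G,\wt G$ consider the statements
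\begin{enumerate}[(i)]
\itemsep0mm
\item $\EE h(Z)\leq\EE h(\wt Z)$ for all continuous homogeneous concave $h$, that is, the angular measure of $G$ on the unit simplex dominates that of $\wt G$ in convex order;
\item $G\leq_{\rm sm}\wt G$;
\item $G\leq_{\rm PQD}\wt G$.
\end{enumerate}
Then (i)$\Rightarrow$(ii)$\Rightarrow$(iii). For $d=2$ all three are equivalent. For every $d\geq3$ neither implication can be reversed.
\end{theorem}

\begin{example}[Ordered generators need not exist]\label{ex:nogen}
Let $d\geq2$, let $Z$ be uniform on $\{(0,1,\dots,1),(2,1,\dots,1)\}$ and let $\wt Z=(1,\dots,1)$. Jensen's inequality and Theorem~\ref{thm:hierarchy} give $G\leq_{\rm sm}\wt G$. Every generator $Z'$ of $G$ is concentrated on the two rays through these points and charges both. Hence $\PP(Z_1'>0)<\PP(Z_2'>0)$. In contrast, every generator of $\wt G$ has identical components. Two generators that are comparable in an orthant order have stochastically ordered margins with equal means, and thus equal margins. So no generator of $G$ is comparable with a generator of $\wt G$ in $\leq_{\rm lo}$, $\leq_{\rm uo}$, $\leq_{\rm PQD}$ or $\leq_{\rm sm}$.
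\end{example}

\subsection{Parametric models}

The next two statements strengthen Corollary~4.4 and Theorem~4.5 of \citet{cs}, which give $G^*\leq_{\rm PQD}G$ and the implication (i)$\Rightarrow$(iii) below.

\begin{corollary}[Choquet model]\label{cor:choquet}
Every simple max-stable $G$ satisfies $G^*\leq_{\rm sm}G$. Thus the Choquet model is the least element in supermodular order among the simple max-stable laws with given extremal coefficients.
\end{corollary}

\begin{corollary}[Dirichlet family]\label{cor:dirichlet}
Let $d\geq2$, $G=\mathrm{MaxDir}(\alpha)$ and $\wt G=\mathrm{MaxDir}(\beta)$. The following are equivalent: (i) $\alpha\leq\beta$; (ii) $G\leq_{\rm sm}\wt G$; (iii) $G\leq_{\rm PQD}\wt G$; (iv) $G\geq_{\rm lo}\wt G$.
\end{corollary}

A convex function of a sum of non-decreasing functions of the components is supermodular. Both corollaries therefore order portfolio sums in convex order, for instance on the Gumbel scale.

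\appendix
\section{Proofs}\label{app:proofs}

We use the max-convolution $*$ and the lemmas of Appendix~\ref{app:aux}, which do not depend on the present section.

\subsection{Proofs of the fundamental results}

\begin{proof}[Proof of Theorem~\ref{thm:maxid}]
b) The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are trivial, and (iv)$\Rightarrow$(i) follows from Lemma~\ref{lem:small}.

Assume (ii), and let $f\in\cF$, $\eps>0$ and $f_\eps=f(\cdot\vee\eps)$. For each $y\in E$, the function $z\mapsto f_\eps(y\vee z)$ belongs to $\cF$ and is constant on $B_\eps$. Hence
\[
\int\big[f_\eps(y\vee z)-f_\eps(y)\big]\,(\wt\Lambda-\Lambda)(\dd z)\geq0.
\]
By Lemma~\ref{lem:interp} and Fubini's theorem, $\EE f(X\vee\eps)\leq\EE f(\wt X\vee\eps)$. Dominated convergence as $\eps\downarrow0$ gives $G\preceq\wt G$. Since (ii) also holds for $t\Lambda$ and $t\wt\Lambda$, we obtain (iii).

a) Sufficiency is contained in b). For necessity, let $\mu\preceq\nu$ and $y\neq0$. For $t,M>0$ let $\Lambda$ and $\wt\Lambda$ be the restrictions of $t\mu+M\delta_y$ and $t\nu+M\delta_y$ to $E\setminus\{0\}$. Then $\Lambda(f)\leq\wt\Lambda(f)$ for every $f\in\cF^*$ with $f(0)=0$. In particular $\Lambda\preceq\wt\Lambda$, so the assumed implication gives
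\[
\big[\exp(t(\nu-\delta_0))-\exp(t(\mu-\delta_0))\big]*\big[e^{-M}\delta_0+(1-e^{-M})\delta_y\big]\succeq0.
\]
Let $M\to\infty$, divide by $t$ and let $t\downarrow0$. Both limits hold in norm, and we obtain $(\nu-\mu)*\delta_y\succeq0$. This says that $\preceq$ is max-closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The order is max-closed and scale-invariant, and $G^t,\wt G^t$ are the laws of $tX,t\wt X$. So (i)$\Leftrightarrow$(ii) follows from Theorem~\ref{thm:maxid}\,b).

(iii)$\Rightarrow$(ii). Let $f\in\cF^*$ vanish on $B_\eps$ and put $h(z)=\int_0^\infty f(rz)r^{-2}\,\dd r$. This function is homogeneous, and it is continuous by dominated convergence. Moreover,
\[
h(z\wedge m)=\int_{\eps/m}^\infty f\big(r(z\wedge m)\big)\,r^{-2}\,\dd r
\]
is a mixture of uniformly bounded elements of $\cF^*$ with respect to a finite measure. Hence $h\in\cH$, and \eqref{eq:gen} gives $\Lambda(f)=\EE h(Z)\leq\EE h(\wt Z)=\wt\Lambda(f)$.

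(ii)$\Rightarrow$(iii) and (iv). Choose $M$ at least as large as $\Lambda(E\setminus B_1)$ and $\wt\Lambda(E\setminus B_1)$. Let $Y$ have law $\Lambda/M$ on $E\setminus B_1$, with the remaining mass at the origin. Define
\[
\varphi^{(n)}(x)=(x-1)_+\wedge n,\qquad c_n=M/\log(n+1),\qquad Z^{(n)}=c_n\varphi^{(n)}(Y),
\]
and define $\wt Z^{(n)}$ in the same way from $\wt\Lambda$. For $f\in\cF^*$, the function $g=f(c_n\varphi^{(n)}(\cdot))-f(0)$ lies in $\cF^*$ and vanishes on $B_1$. Since $\EE f(Z^{(n)})=f(0)+\Lambda(g)/M$, condition (ii) gives $Z^{(n)}\preceq\wt Z^{(n)}$. The means are
\[
\EE Z^{(n)}_i=\frac1{\log(n+1)}\int_0^n\Lambda(x_i>1+u)\,\dd u=\EE Z_i.
\]
Now let $h$ be continuous and homogeneous, and let $H$ be the angular measure for the maximum norm. Then
\[
\EE h(Z^{(n)})=\frac1{\log(n+1)}\int\!\!\int_1^\infty h\big(\varphi^{(n)}(r\omega)\big)\,r^{-2}\,\dd r\,H(\dd\omega).
\]
On $r>n+1$ the integrand is $O(nr^{-2})$, so this range contributes $O(1)$ to the inner integral. On $r\leq n+1$ the integrand equals $h((\omega-1/r)_+)/r$, and $h((\omega-1/r)_+)\to h(\omega)$ uniformly in $\omega$ as $r\to\infty$. Consequently,
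\begin{equation}\label{eq:conv}
\EE h(Z^{(n)})\to H(h)=\EE h(Z),
\end{equation}
and likewise for $\wt Z^{(n)}$. Taking $h(z)=\max_iz_i/x_i$ proves (iv). For $h\in\cH$ we have $\EE h(Z^{(n)})\leq\EE h(\wt Z^{(n)})$, because both vectors are bounded. So \eqref{eq:conv} also proves (iii).

(iv)$\Rightarrow$(i). For $h\in\cH$ we have $\EE h(Z^{(n)}\wedge m)\leq\EE h(\wt Z^{(n)}\wedge m)$. Letting $m\to\infty$ shows that the $n$-th pair satisfies (iii), and therefore (i). The order is closed under weak convergence, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
An order of the form (ii) is preserved by $G\mapsto G^t$. Thus (ii)$\Rightarrow$(i) follows from Theorem~\ref{thm:maxid}\,b). From now on assume (i).

\textit{Step 1: finite grids.} Let $S=S_1\times\dots\times S_d$, where each $S_i\subset[0,\infty)$ is finite and contains $0$ and at least one further point. For a signed measure $\rho$ on $S$ put $F_\rho(x)=\rho([0,x])$, $x\in S$. The map $\rho\mapsto F_\rho$ is a linear bijection onto $\RR^S$ that turns $*$ into the pointwise product. The set
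\[
D=\{F_\rho:\ \rho(S)=0,\ \rho\succeq0\}
\]
is a closed convex cone. Since the order is max-closed, $D$ is stable under multiplication by $F_{\delta_y}=\one\{\cdot\geq y\}$ for $y\in S$. We claim that it is also stable under multiplication by $\one\{\cdot\not\geq y\}$ for $y\in S\setminus\{0\}$.

Let $F_\rho\in D$, and let $\lambda$ have positive mass at each point of $S\setminus\{0\}$. The max-id law $G=\exp(A_\lambda)$ charges every point of $S$. For small $\eta>0$, the measure $\wt G=G+\eta\rho$ is therefore a probability measure with $F_{\wt G}>0$, and $G\preceq\wt G$. Let $\wt A$ be the signed measure with $F_{\wt A}=\log F_{\wt G}$. It has total mass zero and tends to $A_\lambda$ as $\eta\downarrow0$. For small $\eta$ it thus has positive mass at each point of $S\setminus\{0\}$. So $\wt G$ is max-id, and its exponent measure $\wt\lambda$ is the restriction of $\wt A$ to $S\setminus\{0\}$.

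By (i), $\lambda\preceq\wt\lambda$. Choose an admissible $\varphi$ that fixes every point of $S$ and vanishes near the origin. Testing on $f\circ\varphi-f(0)$ for $f\in\cF$ shows that $\wt A-A_\lambda\succeq0$, that is, $\log F_{\wt G}-\log F_G\in D$. Dividing by $\eta$ and letting $\eta\downarrow0$ gives $F_\rho/F_G\in D$.

As $D$ is closed, this remains true for all non-negative $\lambda$. For $\lambda=s\delta_y$ it reads $F_\rho\exp(s\one\{\cdot\not\geq y\})\in D$. Multiplying by $e^{-s}$ and letting $s\to\infty$ proves the claim.

For $x,y\in S$ we have
\[
\one\{x=y\}=\one\{x\geq y\}\prod_{y'\in S,\ y'\geq y,\ y'\neq y}\one\{x\not\geq y'\}.
\]
It follows that
\begin{equation}\label{eq:pointwise}
F\in D\iff F(y)\one_{\{y\}}\in D\ \text{ for all }y\in S.
\end{equation}

\textit{Step 2: the families $\mathcal A$ and $\mathcal B$.} For $y\in S$ let $I(y)=\{i:y_i<\max S_i\}$. For $i\in I(y)$ let $y_i^+$ be the successor of $y_i$ in $S_i$. Then $\one_{\{y\}}$ is the distribution function of
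\[
\bigotimes_{i\in I(y)}(\delta_{y_i}-\delta_{y_i^+})\otimes\bigotimes_{i\notin I(y)}\delta_{y_i}.
\]
If $I(y)=I\neq\emptyset$, this measure and
\[
\kappa_I=\bigotimes_{i\in I}(\delta_0-\delta_1)\otimes\bigotimes_{i\notin I}\delta_0
\]
are images of each other under admissible maps. Hence $\pm\one_{\{y\}}\in D$ if and only if $\pm\kappa_I\succeq0$, whatever the grid. Put
\[
\mathcal A=\{I\neq\emptyset:\kappa_I\not\succeq0\},\qquad\mathcal B=\{I\neq\emptyset:-\kappa_I\not\succeq0\}.
\]
By \eqref{eq:pointwise}, two vectors with values in $S$ satisfy $X\preceq Y$ if and only if $F_Y(y)\leq F_X(y)$ whenever $I(y)\in\mathcal A$ and $F_Y(y)\geq F_X(y)$ whenever $I(y)\in\mathcal B$.

\textit{Step 3: general distributions.} Let $\varphi^S$ round the $i$-th coordinate up to the nearest point of $S_i$, and send values above $\max S_i$ to $\max S_i$. This map is a pointwise limit of admissible maps, and it tends to the identity along grids of growing range and vanishing mesh. Thus $X\preceq Y$ if and only if $\varphi^S(X)\preceq\varphi^S(Y)$ for all $S$. Since $F_{\varphi^S(X)}(y)=\PP(X_i\leq y_i,\ i\in I(y))$, Step~2 yields (ii).

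It remains to prove the last assertion. The argument above shows that, under (i), if $X\preceq Y$ and $F_{Y_I}-F_{X_I}$ has sign $c\in\{-1,1\}$ at some point, then $c\kappa_I\succeq0$. For $\leq_{\rm st}$ and $\leq_{\rm uo}$ take $X=0$, $Y=(1,\dots,1)$, $I=\{1,2\}$ and $c=-1$. For $\leq_{\rm PQD}$ and $\leq_{\rm sm}$ take the independent and the comonotone vector with uniform margins, $I=\{1,2,3\}$ and $c=1$. In each case $c\kappa_I$ gives mass $-1$ to the upper orthant $\{x:x_i>0,\ i\in I\}$. This contradicts $c\kappa_I\succeq0$, since each of the four orders implies $\leq_{\rm uo}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The vectors $X_s$ in Lemma~\ref{lem:interp} are now simple max-stable. The integrand there is bounded in absolute value by
\[
2\|f\|_\infty\PP(z\not\leq X_s)\leq2\|f\|_\infty\sum_ie^{-1/z_i},
\]
and $\int e^{-1/z_i}\Lambda(\dd z)=\int e^{-1/z_i}\wt\Lambda(\dd z)=1$. Letting $\eps\downarrow0$ therefore gives
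\begin{equation}\label{eq:exact}
\EE f(\wt X)-\EE f(X)=\int_0^1\big[\wt\Lambda(f^{X_s})-\Lambda(f^{X_s})\big]\,\dd s,\qquad f\in C_0.
\end{equation}
This proves (ii)$\Rightarrow$(i).

Conversely, assume (i), let $\Lambda\preceq\wt\Lambda$, and let $N$ be the exponent measure of $Y$. For $\eta\in(0,1)$ we have $(1-\eta)N+\eta\Lambda\preceq(1-\eta)N+\eta\wt\Lambda$, and both measures belong to simple max-stable laws. By (i) and \eqref{eq:exact},
\[
\int_0^1\big[\wt\Lambda(f^{Y_{\eta,s}})-\Lambda(f^{Y_{\eta,s}})\big]\,\dd s\geq0,\qquad f\in\cF,
\]
where $Y_{\eta,s}$ has exponent measure $(1-\eta)N+\eta((1-s)\Lambda+s\wt\Lambda)$. As $\eta\downarrow0$, $Y_{\eta,s}$ converges in law to $Y$, so $f^{Y_{\eta,s}}\to f^Y$ pointwise. Dominated convergence with the same bound yields (ii).

The final assertion follows from Lemma~\ref{lem:small}, since $G^t$ is the law of $tX$.
\end{proof}

\subsection{Proofs for the supermodular order and the parametric models}

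\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
The implication (i)$\Rightarrow$(ii) follows from Corollary~\ref{cor:sm} and Lemma~\ref{lem:concave}. The implication (ii)$\Rightarrow$(iii) holds for all distributions.

Let $d=2$ and assume (iii). The functions $\min(az_1,bz_2)$ with $a,b>0$ belong to $\cH$ for the PQD order, as their truncations are mixtures of indicators of upper orthants. On the unit simplex, every continuous concave function is a uniform limit of non-negative combinations of these functions plus linear functions. Theorem~\ref{thm:main} and $\EE Z=\EE\wt Z$ give (i).

For the counterexamples it suffices to take $d=3$. In higher dimensions one appends components equal to $1$ to both generators. All generators below have mean $(1,1,1)$.

\textit{(ii) does not imply (i).} Let $Z$ be uniform on $\{(2,0,1),(0,2,1)\}$ and $\wt Z$ uniform on $\{(2,2,1),(0,0,1)\}$. The latter two points are the maximum and the minimum of the former two, so Corollary~\ref{cor:sm} gives (ii). The concave function $h(z)=-|z_1+z_2-2z_3|$ has $\EE h(Z)=0$ and $\EE h(\wt Z)=-2$.

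\textit{(iii) does not imply (ii).} We use six-point distributions, as did \citet{msc00} for general random vectors. The additional difficulty is to separate them by a homogeneous function. Let
\begin{align*}
Z&\text{ be uniform on }\{(2,0,0),(0,2,0),(0,0,1),(2,2,1),(2,0,2),(0,2,2)\},\\
\wt Z&\text{ be uniform on }\{(0,0,0),(2,2,0),(2,0,1),(0,2,1),(0,0,2),(2,2,2)\}.
\end{align*}
The law of $\wt Z$ minus the law of $Z$ is
\[
\tfrac16\,(\delta_0-\delta_2)\otimes(\delta_0-\delta_2)\otimes(\delta_0-\delta_1+\delta_2).
\]
On lower half-lines all three factors are non-negative. On upper half-lines the first two are non-positive and the third is non-negative. Hence $Z\leq_{\rm PQD}\wt Z$, and (iii) holds by Theorem~\ref{thm:main}.

Consider the continuous homogeneous function
\[
u(z)=\max\{z_1,\ z_2,\ z_3,\ z_1+z_2-2z_3\}=\max\{z_1+(z_2-2z_3)_+,\ z_2\vee z_3\}.
\]
Its right derivative in $z_1$ is $\one\{z_1\geq\operatorname{median}(z_3,z_2,2z_3)\}$, which is non-increasing in $z_2$ and $z_3$. By symmetry, its right derivative in $z_2$ is non-increasing in $z_1$ and $z_3$. So $u$ has decreasing differences in every pair of variables, and $-u$ is supermodular. The values of $u$ at the listed points are $2,2,1,2,2,2$ for $Z$ and $0,4,2,2,2,2$ for $\wt Z$. Thus $\EE[-u(Z)]=-11/6>-2=\EE[-u(\wt Z)]$, and (ii) fails by Corollary~\ref{cor:sm}.
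\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:choquet}]
A continuous homogeneous supermodular $h$ is concave by Lemma~\ref{lem:concave}, and therefore superadditive. The representation $z=\int_0^\infty e_{\{i:z_i>t\}}\,\dd t$, with $e_\emptyset=0$, is a finite non-negative combination of vectors $e_A$. Hence $h(z)\geq\int_0^\infty h(e_{\{i:z_i>t\}})\,\dd t$. Taking expectations and using \eqref{eq:tau} gives $\EE h(Z)\geq\EE h(Z^*)$. Now apply Corollary~\ref{cor:sm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dirichlet}]
Assume (i). Write $\wt\Gamma_i=\Gamma_i+\Gamma_i'$, where all summands are independent and $\Gamma_i'$ has shape $\beta_i-\alpha_i$, with $\Gamma_i'=0$ if $\alpha_i=\beta_i$. The ratio $\Gamma_i/\wt\Gamma_i$ is independent of $\wt\Gamma_i$ and has mean $\alpha_i/\beta_i$. So the Gamma generators satisfy $\EE(Z\mid\wt Z)=\wt Z$. Jensen's inequality gives condition (i) of Theorem~\ref{thm:hierarchy}, and (ii) follows.

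The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear. Assume (iv) and fix $i\neq j$. Then $\EE\max(Z_i,xZ_j)\geq\EE\max(\wt Z_i,x\wt Z_j)$ for all $x>0$. The ratio $\PP(Z_i\leq s)/s^{\alpha_i}$ is bounded and has a positive limit as $s\downarrow0$. By dominated convergence,
\[
\EE\max(Z_i,xZ_j)-1=\EE\int_0^{xZ_j}\PP(Z_i\leq s)\,\dd s\sim c\,x^{1+\alpha_i},\qquad x\downarrow0,
\]
for some $c\in(0,\infty)$. The same holds for $\wt Z$ with exponent $1+\beta_i$ and another constant. This forces $\alpha_i\leq\beta_i$.
\end{proof}

\section{Max-convolution and homogeneous supermodular functions}\label{app:aux}

Consider the signed measures $\rho$ on $E$ with finite norm $\int w\,\dd|\rho|$. Let $\rho*\rho'$ be the image of $\rho\otimes\rho'$ under $(x,y)\mapsto x\vee y$. Since $w(x\vee y)\leq w(x)w(y)$, these measures form a commutative Banach algebra with unit $\delta_0$. Every $f\in C_p$ defines a continuous linear functional on it. For a finite exponent measure $\lambda$ put
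\[
A_\lambda=\lambda-\lambda(E\setminus\{0\})\,\delta_0.
\]
Conditioning on the number of Poisson points shows that the max-id law with exponent measure $\lambda$ is $\exp(A_\lambda)$.

The first lemma is the analogue for maxima of the interpolation formula of \citet{hps98}.

\begin{lemma}\label{lem:interp}
Let $X_s$ be max-id with exponent measure $(1-s)\Lambda+s\wt\Lambda$. For $f\in C_p$, $\eps>0$ and $f_\eps=f(\cdot\vee\eps)$,
\[
\EE f_\eps(\wt X)-\EE f_\eps(X)=\int_0^1\!\!\int\EE\big[f_\eps(X_s\vee z)-f_\eps(X_s)\big]\,(\wt\Lambda-\Lambda)(\dd z)\,\dd s.
\]
The integrand vanishes for $z\in B_\eps$.
\end{lemma}

\begin{proof}
Poisson points in $B_\eps$ do not affect $X_s\vee\eps$. So neither side changes if $\Lambda,\wt\Lambda$ are replaced by their finite restrictions $\lambda,\wt\lambda$ to $E\setminus B_\eps$. With $A_s=(1-s)A_\lambda+sA_{\wt\lambda}$, commutativity gives
\[
\frac{\dd}{\dd s}\exp(A_s)=\exp(A_s)*(A_{\wt\lambda}-A_\lambda).
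\]
Integrate over $s\in[0,1]$ and evaluate at $f_\eps$.
\end{proof}

\begin{lemma}\label{lem:small}
If $f\in C_p$ vanishes on $B_\eps$, then $t^{-1}G^t(f)\to\Lambda(f)$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the restriction of $\Lambda$ to $E\setminus B_\eps$. Let $R_t$ be the maximum of the origin and the points in $B_\eps$ of a Poisson process with intensity $t\Lambda$. Then $G^t(f)=\exp(tA_\lambda)(g_t)$, where $g_t(z)=\EE f(z\vee R_t)$. We have $g_t(0)=0$, and $|g_t|\leq Cw$ with $C$ independent of $t$. Moreover $g_t\to f$ pointwise, because $\PP(\|R_t\|>r)\leq t\Lambda(E\setminus B_r)$ for every $r>0$. Since $\exp(tA_\lambda)=\delta_0+tA_\lambda+O(t^2)$ in norm,
\[
t^{-1}G^t(f)=\lambda(g_t)+O(t)\to\lambda(f)=\Lambda(f).\qedhere
\]
\end{proof}

The last lemma is known. It goes back to \citet{ch54}, see \citet{ko03}. We include the short argument for continuous functions.

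\begin{lemma}\label{lem:concave}
Every continuous homogeneous supermodular function $h$ on $E$ is concave.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_d$ be independent, with a smooth density supported close to $1$. The function $x\mapsto\EE h(\xi_1x_1,\dots,\xi_dx_d)$ is homogeneous, supermodular and smooth on $(0,\infty)^d$, and it tends to $h$ as the support shrinks. We may thus assume that $h$ is smooth. Then $\partial_{ij}h\geq0$ for $i\neq j$, and Euler's identity gives $\sum_jx_j\partial_{ij}h=0$. Therefore, for $v\in\RR^d$,
\[
\sum_{i,j}v_iv_j\,\partial_{ij}h(x)=-\sum_{i<j}x_ix_j\,\partial_{ij}h(x)\Big(\frac{v_i}{x_i}-\frac{v_j}{x_j}\Big)^2\leq0.
\]
Concavity extends to the boundary of $E$ by continuity.
\end{proof}

\end{document}
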